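\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DQ}{\mathbb{D}_Q}
\newcommand{\HQ}{H^\infty(\mathbb{D}_Q)}
\newcommand{\OQ}{\mathcal{O}(\mathbb{D}_Q)}
\newcommand{\fps}{\mathbb{C}\langle\!\langle z\rangle\!\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{quest}{Question}

\title[Rank factorization of bounded NC functions]{Rank Factorization and Skew Fields of Fractions of Bounded Non-commutative Functions}
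\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded analytic matrix function of rank $r$ in the unit disk factors through $\C^r$ with no loss in norm. In particular $H^\infty$ is a Sylvester domain. This property guarantees a universal skew field of fractions, and it is shared by the free algebra and by several rings of non-commutative (NC) analytic functions.

We prove that the algebra of bounded NC functions on the NC polydisk, in two or more variables, has no universal skew field of fractions. The same holds on the unit ball of any linear matrix pencil whose scalar level is not an ellipsoid. We also describe the contractive NC functions of rank at most $r$ on the ball of an arbitrary pencil. They factor through $\C^r$ with at most a logarithmic loss in norm, and on the polydisk we find the sharp constant.
\end{abstract}

\maketitle

\section{Introduction}

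Let $F$ be a matrix over $H^\infty=H^\infty(\D)$ whose values have rank at most $r$. Inner-outer factorization gives
$$F=F_1F_2,\qquad \|F_1\|\,\|F_2\|=\|F\|,$$
where $F_1$ has $r$ columns and $F_2$ has $r$ rows. This is the analytic fact behind the good ring theory of $H^\infty$: it is a coherent Sylvester domain of weak global dimension two \cite{MR,Quadrat}.

For non-commutative rings, factorizations of this kind govern the formation of fractions. A domain may generate many non-isomorphic skew fields, and the basic question of Cohn's theory is whether one of them is \emph{universal}, in the sense that it specializes to all the others. Sylvester domains, and in particular semi-free ideal rings (semifirs), have universal skew fields of fractions \cite{DS,Cohn}. The free algebra and the ring $\fps$ of free formal power series are semifirs \cite{Cohn}. Klep, Vinnikov and Vol\v{c}i\v{c} constructed universal skew fields for the rings of NC analytic germs at a scalar point \cite{KVV}. Augat, Martin and Shamovich passed from local to global functions, and did the same for the uniformly analytic NC functions on a row ball and on the whole NC universe \cite{AMS}.

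These results leave open the case of bounded functions. Given linearly independent matrices $Q_1,\dots,Q_d$ of a common size, put
$$Q(Z):=\sum_j Z_j\otimes Q_j,\qquad \DQ:=\bigsqcup_{k\ge1}\{Z\in(\C^{k\times k})^d \mid \|Q(Z)\|<1\},$$
and let $\HQ$ be the Banach algebra of bounded NC functions on $\DQ$ \cite{AM,BMV,SS}. The choice $Q(z)=\mathrm{diag}(z_1,\dots,z_d)$ gives the \emph{NC polydisk}. The algebra $\HQ$ is a subring of $\fps$, so it embeds in a skew field. Does it have a universal one? We know of no earlier treatment of this question for the polydisk. The answer is negative there, and on most other balls.

\begin{thm*}[Proposition \ref{ellipsoid}, Theorem \ref{main}, Corollary \ref{homological}]
Suppose that the first level, $\{z\in\C^d\mid \|Q(z)\|<1\}$, of $\DQ$ is not an ellipsoid. Then $\HQ$ has no universal skew field of fractions. It is neither left nor right coherent, and its weak global dimension is at least three.
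\end{thm*}

This covers the polydisk for $d\geq 2$, every product of two balls, and the ball of $m\times n$ matrices for $m,n\ge2$. The obstruction is a failure of rank factorization, which we can measure precisely. Write $\|F\|_\rho$ for the supremum of $\|F(Z)\|$ over $\rho\DQ$, and set
$$\Lambda(\rho):=\|(1-\rho\zeta)^{-1/2}\|_{H^2}^2=\sum_{k\ge0}\binom{2k}{k}^2\Big(\frac{\rho}{4}\Big)^{2k}\sim\frac1\pi\log\frac1{1-\rho},\qquad \rho\uparrow1.$$

\begin{thm*}[Theorem \ref{feedback}, Corollary \ref{growth}, Theorem \ref{sharp}]
On any ball $\DQ$, the contractive NC matrix functions of rank at most $r$ are exactly the functions $F=S(I-R)^{-1}T$, where $\bsm 0&S\\T&R\esm$ is contractive, $R$ is $r\times r$ and $R(0)=0$. Each of them factors through $\C^r$ as $F=F_1F_2$, with $\|F_1\|_\rho\|F_2\|_\rho\le\Lambda(\rho)$ for all $\rho<1$. The logarithm is necessary whenever the first level is not an ellipsoid. On the polydisk, $d\ge2$, the constant $1/\pi$ is optimal.
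\end{thm*}

The second theorem is a quantitative relative of Cohn's inertia theorem \cite{Cohn} and of the zero block criterion for the rank of a linear pencil \cite{FR}. The closest analytic work is that of Kumar and Sampat \cite{KS}, who factor scalar contractive functions along their zeroes by splitting a unitary realization along invariant subspaces. Our subspaces are invariant only up to dimension $r$, and this produces the feedback term $R$. The use of $(1-\zeta)^{-1/2}$ goes back to Landau \cite{Landau}, and the use of limits along sequences tending to the boundary is modelled on Hoffman's work \cite{Hoffman}. On the bidisk, our examples are built from an NC lift of the inner function $(z_1+z_2-2z_1z_2)/(2-z_1-z_2)$. As we recall, Sampat and Shalit \cite{SS2} used such a lift to exhibit unbounded NC difference quotients.

\subsection{Outline}
Section \ref{sec:prelim} collects the results that we quote. The structure theorem is proven in Section \ref{sec:feedback}. Section \ref{sec:twosided} isolates the geometric condition behind the negative results and gives the lower bound. The main theorem is proven in Section \ref{sec:main}, and Section \ref{sec:outlook} lists what remains open.

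\section{Preliminaries: NC functions and skew fields}\label{sec:prelim}

An NC function is a graded matrix-valued function that respects direct sums and similarities. Let $\OQ$ be the ring of NC functions on $\DQ$ which are bounded on $\rho\DQ$ for every $\rho<1$. Each such function is the sum of a unique free power series \cite[Theorem 7.21]{KV}, so that $\HQ\subset\OQ\subset\fps$. The coefficients can be read off from values at nilpotent points. Hence pointwise convergence implies convergence of coefficients. The \emph{rank} of a matrix $F$ over $\OQ$ is
$$\mathrm{rk}\,F:=\sup\big\{\tfrac1k\,\mathrm{rank}\,F(Z)\ \big|\ Z\in\DQ \text{ of size } k\big\}.$$
By \cite[Theorem 5.7]{KVV}, if $\mathrm{rk}\,F\le r$ then $F=P_1P_2$, where $P_1$ has $r$ columns and the entries of $P_1,P_2$ are uniformly analytic germs at $0$. In particular, they belong to $\fps$.

\begin{thm}[{\cite[Corollary 3.2]{BMV}; see also \cite{AM}}]\label{realization}
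An $m\times n$ NC function $F$ on $\DQ$ has $\|F\|\le1$ if and only if
$$F=D+C(I-\Delta A)^{-1}\Delta B.$$
Here $\Delta=\sum_jz_j\Delta_j$, the operators $\Delta_j=Q_j\otimes I:\cX\to\cY$ are ampliations of the $Q_j$, and $U=\bsm A&B\\C&D\esm:\cY\oplus\C^n\to\cX\oplus\C^m$ is a contraction between Hilbert spaces.
\end{thm}

We call $F$ the \emph{transfer function} of $U$. For a formal series $u$ with coefficients in $\C^n$, the equations
\begin{equation}\label{signals}
(\xi,v)=U(\eta,u),\qquad \eta=\Delta\xi
\end{equation}
have a unique formal solution, found degree by degree, and it satisfies $v=Fu$.

For functions of one variable, $\hat g(k)$ is the $k$th Taylor coefficient, $\|g\|_s$ is the norm in $L^s(\T)$, and $[g,h]:=\sum_k\hat g(k)\hat h(k)$.

\begin{lemma}\label{energy}
Let $M,S$ be operators with $M^*M+S^*S\le I$. Then the column $(SM^k)_{k\ge0}$ is a contraction, and $Sg(M):=\sum_k\hat g(k)SM^k$ has norm at most $\|g\|_2$. More generally, if the Gram matrix of a sequence $(g_n)\subset H^2$ has norm at most $\gamma$, then the column $(Sg_n(M))_n$ has norm at most $\sqrt\gamma$. The corresponding statements hold for rows $(g_n(M)T)_n$ when $MM^*+TT^*\le I$.
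\end{lemma}
\begin{proof}
Sum the inequalities $\|SM^k\xi\|^2\le\|M^k\xi\|^2-\|M^{k+1}\xi\|^2$. Then multiply by the matrix $(\hat g_n(k))_{n,k}$, which has norm at most $\sqrt\gamma$. For rows, take adjoints.
\end{proof}

Let $\mathcal R$ be a subring of a skew field $\mathcal U$ which generates $\mathcal U$. Then $\mathcal U$ is a \emph{universal skew field of fractions} of $\mathcal R$ if every homomorphism from $\mathcal R$ to a skew field extends to a local subring of $\mathcal U$ containing $\mathcal R$, with the maximal ideal as its kernel. In that case,
\begin{equation}\label{universal}
\parbox{0.8\textwidth}{a square matrix over $\mathcal R$ which becomes invertible under some homomorphism to a skew field is invertible over $\mathcal U$;}
\end{equation}
see \cite[Theorem 7.2.7]{Cohn}.

\section{NC feedback factorization}\label{sec:feedback}

\begin{thm}\label{feedback}
The following are equivalent for an $m\times n$ NC function $F$ on $\DQ$:
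\begin{enumerate}
\item $\|F\|\le1$ and $\mathrm{rk}\,F\le r$.
\item $F=S(I-R)^{-1}T$, where $\bsm0&S\\T&R\esm$ is a contractive NC function, $R$ is $r\times r$, and $R(0)=0$.
\end{enumerate}
\end{thm}

The first step converts a formal factorization into Hilbert space geometry.

\begin{lemma}\label{cut}
Let $F$ be the transfer function of $U$, with $\mathrm{rk}\,F\le r$. There are closed subspaces $\cX_0\subset\cX$, $\cY_0\subset\cY$, and a closed subspace $\mathcal E$ of codimension at most $r$ in $\cY_0\oplus\C^n$, such that
$$\Delta_j\cX_0\subset\cY_0\quad(1\le j\le d),\qquad U\mathcal E\subset\cX_0\oplus0.$$
\end{lemma}
\begin{proof}
Write $F=P_1P_2$ as in Section \ref{sec:prelim}, and consider the right modules
$$N:=P_1\fps^r,\qquad N_+:=\sum_jNz_j.$$
The columns of $F$ lie in $N$. Since $N=P_1\C^r+N_+$, we have $\dim N/N_+\le r$. For $\eta\in\cY$, put $O(\eta):=C(I-\Delta A)^{-1}\eta\in\fps^m$. If $\eta,u$ are vectors and $U(\eta,u)=(\xi,v)$, then
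\begin{equation}\label{output}
O(\eta)+Fu=v+\sum_jO(\Delta_j\xi)\,z_j.
\end{equation}
Let $\cY_0:=O^{-1}(N)$, let $\cX_0:=\bigcap_j\Delta_j^{-1}\cY_0$, and let $\mathcal E$ be the kernel of the linear map
$$\cY_0\oplus\C^n\to N/N_+,\qquad(\eta,u)\mapsto O(\eta)+Fu.$$
A series has only one expansion of the form $v+\sum_jf_jz_j$ with $v$ constant. So for $(\eta,u)\in\mathcal E$, equation \eqref{output} gives $v=0$ and $O(\Delta_j\xi)\in N$ for all $j$. That is, $U(\eta,u)\in\cX_0\oplus0$. Finally, replace the three subspaces by their closures. This preserves both inclusions and does not increase the codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{feedback}]
Assume (2). The Schwarz lemma gives $\|R(Z)\|<1$ on $\DQ$, and clearly $\mathrm{rk}\,F\le r$. Fix $Z$ and a vector $u$, and let $w=(I-R)^{-1}Tu$. The contraction in (2) maps $(u,w)$ to $(Fu,w)$, so $\|Fu\|\le\|u\|$.

Assume (1), and apply Theorem \ref{realization} and Lemma \ref{cut}. Let $J$ be an isometry of $\C^s$, $s\le r$, onto $(\cY_0\oplus\C^n)\ominus\mathcal E$. Define $\widetilde U:\cY\oplus\C^n\oplus\C^s\to\cX\oplus\C^m\oplus\C^s$ by
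$$\widetilde U(\eta,u,w):=\Big(U\big((I-JJ^*)(\eta,u)+Jw\big),\ J^*(\eta,u)\Big).$$
This is a unitary followed by $U\oplus I$, and hence a contraction. Its transfer function $\bsm F_0&S\\T&R\esm$ is contractive. It maps the inputs $(u,w)$ to the outputs $(v,w')$, where $w'=J^*(\eta,u)$. Since $\eta=\Delta\xi$ has no constant term, $R(0)=0$.

We claim that $F_0=0$. Take $w=0$, and suppose that the coefficients of $\eta$ in degree $k$ lie in $\cY_0$, as they do for $k=0$. Then those of $(I-JJ^*)(\eta,u)$ lie in $\mathcal E$. Hence those of $\xi$ lie in $\cX_0$ and those of $v$ vanish. It follows that the coefficients of $\eta=\Delta\xi$ in degree $k+1$ lie in $\cY_0$. By induction, $v=0$.

Now take $w=(I-R)^{-1}Tu$. Then $w'=Tu+Rw=w$, so that $(I-JJ^*)(\eta,u)+Jw=(\eta,u)$. Thus \eqref{signals} holds for $U$ itself, and $Fu=v=Sw$. This is (2) with $s$ in place of $r$. If $s<r$, add zero rows and columns.
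\end{proof}

\begin{cor}\label{growth}
If $\|F\|\le1$ and $\mathrm{rk}\,F\le r$, then $F=F_1F_2$ over $\OQ$, where $F_1$ has $r$ columns and $\|F_1\|_\rho,\|F_2\|_\rho\le\Lambda(\rho)^{1/2}$ for every $0<\rho<1$.
\end{cor}
\begin{proof}
Put $F_1:=S(I-R)^{-1/2}$ and $F_2:=(I-R)^{-1/2}T$. For $Z\in\DQ$, the column $\bsm S(\zeta Z)\\ \zeta^{-1}R(\zeta Z)\esm$ is analytic for $|\zeta|\le1$ and contractive for $|\zeta|=1$. It is therefore contractive at $\zeta=\rho$. Lemma \ref{energy}, with $M=\rho^{-1}R(\rho Z)$ and $g=(1-\rho\zeta)^{-1/2}$, gives $\|F_1(\rho Z)\|\le\Lambda(\rho)^{1/2}$. The row version gives the bound for $F_2$.
\end{proof}

\section{Two-sided NC balls}\label{sec:twosided}

\begin{defn}
The ball $\DQ$ is \emph{two-sided} if there are a point $e\in\C^d$ and non-zero linear forms $a,b,c$ such that $\|Q(e)\|=a(e)=1$ and
$$a^*a+b^*b\le I,\qquad aa^*+cc^*\le I\qquad\text{on }\DQ.$$
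\end{defn}

Necessarily $b(e)=c(e)=0$. Hence neither $b$ nor $c$ vanishes identically on $\ker a$, and we may fix $e'\in\ker a$ with
$$\|Q(e')\|=1,\qquad \tau:=b(e')c(e')\ne0.$$

\begin{eg}\label{polydisk}
On the polydisk, $d\ge2$, take $a=(z_1+z_2)/2$, $b=c=(z_1-z_2)/2$, $e=(1,1,0,\dots)$ and $e'=(1,-1,0,\dots)$. Here $\tau=1$. The intersection of the row and column balls is also two-sided, with $a=z_1$ and $b=c=z_2$, although its first level is Euclidean.
\end{eg}

\begin{prop}\label{ellipsoid}
If the norm $\|Q(\cdot)\|$ on $\C^d$ does not come from an inner product, then $\DQ$ is two-sided.
\end{prop}
\begin{proof}
Call $(e,\xi,\eta)$ a \emph{contact} if $\|Q(e)\|=\|\xi\|=\|\eta\|=1$ and $Q(e)\xi=\eta$. Then $Q(e)^*\eta=\xi$. Put $a(z):=\eta^*Q(z)\xi$. Say that the contact has type I if $Q(z)\xi=a(z)\eta$ for all $z$, and type II if $\eta^*Q(z)=a(z)\xi^*$ for all $z$. If some contact has neither type, there are unit vectors $\eta'\perp\eta$ and $\xi'\perp\xi$ for which $b:=\eta'^*Q\xi$ and $c:=\eta^*Q\xi'$ are non-zero. The column $\bsm a\\b\esm$ and the row $(a\ \,c)$ are compressions of $Q$, so $\DQ$ is two-sided. We therefore assume that every contact has one of the two types, and show that the norm comes from an inner product.

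First, $a$ depends only on $e$. Fix $e$ and $z$, and let $M$ be the compression of $Q(e)^*Q(z)$ to $\ker(I-Q(e)^*Q(e))$. Each unit vector $\xi$ of this kernel defines a contact with $a(z)=\xi^*M\xi$, and $\xi$ is an eigenvector of $M$ or of $M^*$ according to the type. A complex vector space is not a finite union of proper subspaces, so $M$ is scalar. We may thus write $a=a_e$.

For two contacts of type I we have $\xi_2^*\xi_1=\eta_2^*Q(e_2)\xi_1=a_{e_1}(e_2)\,\eta_2^*\eta_1$. Exchanging the indices shows that
\begin{equation}\label{symmetry}
a_{e_1}(e_2)=\overline{a_{e_2}(e_1)}
\end{equation}
provided $\eta_2^*\eta_1\ne0$. In the same way, \eqref{symmetry} holds for two contacts of type II with $\xi_2^*\xi_1\neq0$. The contacts of each type form a compact set. Hence the unit sphere $\Sigma$ of $\|Q(\cdot)\|$ is a finite union of closed sets $\Sigma_i$, on each of which \eqref{symmetry} holds for all pairs. Those $\Sigma_i$ that do not span $\C^d$ are nowhere dense, so the others still cover $\Sigma$. For each of the others, choose a basis $e_1,\dots,e_d$ in $\Sigma_i$ and define a sesquilinear form by $h_i(e_k,z):=\overline{a_{e_k}(z)}$. By \eqref{symmetry}, $a_e=h_i(\cdot,e)$ for every $e\in\Sigma_i$.

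Merge the sets which have the same form. If $h_i\neq h_j$, then $\Sigma_i\cap\Sigma_j$ lies in the proper complex subspace $\{e\mid h_i(\cdot,e)=h_j(\cdot,e)\}$. The complement in $\Sigma$ of finitely many such subspaces is connected and dense, so a single $\Sigma_i$ equals $\Sigma$. Then $h_i(e,e)=a_e(e)=1$ on $\Sigma$, and $\|Q(z)\|^2=h_i(z,z)$.
\end{proof}

\subsection{Coefficients on a slice}
From now on $\DQ$ is two-sided. Substitute $z=xe+ye'$, with $x,y$ non-commuting variables, and let $\hat f(w)$ be the coefficient of a word $w$ in $x,y$ in the resulting series. On this slice $a=x$, $b=b(e')y$ and $c=c(e')y$. For $f\in\HQ$ and $g_0,\dots,g_m$ analytic on $\overline\D$, define
$$[f;g_0,\dots,g_m]:=\sum_{k_0,\dots,k_m\geq 0}\hat f(x^{k_0}yx^{k_1}\cdots yx^{k_m})\,\hat g_0(k_0)\cdots\hat g_m(k_m).$$
The sum converges absolutely, because $|\hat f(w)|\le\|f\|$ by Theorem \ref{realization}. Splitting each word into two in all possible ways gives
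\begin{equation}\label{product}
[fh;g_0,\dots,g_m]=\sum_{j=0}^m\sum_{k,l\ge0}\hat g_j(k+l)\,[f;g_0,\dots,g_{j-1},\zeta^k]\,[h;\zeta^l,g_{j+1},\dots,g_m].
\end{equation}

\begin{lemma}\label{basic}
Let $f\in\HQ$.
\begin{enumerate}
\item For $m\ge1$, $\ |[f;g_0,\dots,g_m]|\le\|f\|\,\|g_0\|_2\|g_1\|_\infty\cdots\|g_{m-1}\|_\infty\|g_m\|_2$.
\item Let the entries $g_j$ depend on $n$, with the norms in (1) bounded, and let $g_m=1$. Suppose that either $m=1$ and $g_0\to0$ weakly in $H^2$, or $m\ge2$ and $g_{m-1}\to0$ at every point of $\T$. Then $[f;g_0,\dots,g_m]\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $\|f\|\le1$ and realize $f$. On the slice, $\Delta=x\Delta_x+y\Delta_y$, where $\Delta_x$ and $\Delta_y$ are contractions. With $M:=\Delta_xA$ and $M_*:=A\Delta_x$,
$$[f;g_0,\dots,g_m]=Cg_0(M)\cdot\Delta_yAg_1(M)\cdots\Delta_yAg_{m-1}(M)\cdot\Delta_yg_m(M_*)B.$$
Both $\bsm M\\C\esm$ and $(M_*\ \,B)$ are contractions. So (1) follows from Lemma \ref{energy} for the outer factors and von Neumann's inequality for the others.

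In (2), the last factor is the fixed vector $\eta:=\Delta_yB$. If $m=1$, use that $(CM^k\eta)_k\in\ell^2$. If $m\ge2$, dilate $M$ to a unitary and apply dominated convergence to its spectral measure. This gives $\|g_{m-1}(M)\eta\|\to0$.
\end{proof}

\begin{thm}\label{sharp}
Let $\DQ$ be two-sided and $0<\epsilon\le1/2$. The function
$$F:=\begin{pmatrix}b(1-a^2)^{-1}c&\epsilon b\\ \epsilon c&\epsilon^2(1-a^2)\end{pmatrix}$$
has rank one and norm at most $1+\epsilon$. Every factorization $F=F_1F_2$ over $\OQ$ into a column and a row satisfies $\|F_1\|_\rho\|F_2\|_\rho\ge|\tau|\rho^2\Lambda(\rho^2)$ for $0<\rho<1$.
\end{thm}

Since $\Lambda(\rho^2)\sim\Lambda(\rho)$, and $\tau=1$ in Example \ref{polydisk}, the constant in Corollary \ref{growth} is asymptotically optimal on the polydisk.

\begin{proof}
The matrix
$$\begin{pmatrix}0&b\\c&a^2\end{pmatrix}=\begin{pmatrix}1&0&0\\0&c&a\end{pmatrix}\begin{pmatrix}0&b\\1&0\\0&a\end{pmatrix}$$
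is contractive. By Theorem \ref{feedback} so is $b(1-a^2)^{-1}c$, which gives the norm bound. The lower right entry of $F$ is pointwise invertible with zero Schur complement, so $\mathrm{rk}\,F=1$.

Let $f,h$ be the first entries of $F_1,F_2$. Since $F(0)=\mathrm{diag}(0,\epsilon^2)$, we have $f(0)=h(0)=0$. By Lemma \ref{basic}(1), applied to $f(\rho\,\cdot)$ and $h(\rho\,\cdot)$, the functions
$$f_0(\zeta):=\sum_k\rho^{k+1}\hat f(yx^k)\zeta^k,\qquad h_0(\zeta):=\sum_k\rho^{k+1}\hat h(x^ky)\zeta^k$$
satisfy $\|f_0\|_2\le\|F_1\|_\rho$ and $\|h_0\|_2\le\|F_2\|_\rho$. Comparing the coefficients of the words $yx^ny$ in $fh=b(1-a^2)^{-1}c$ gives $f_0h_0=\tau\rho^2(1-\rho^2\zeta^2)^{-1}$. This function has $H^1$ norm $|\tau|\rho^2\Lambda(\rho^2)$.
\end{proof}

\section{NC skew fields of fractions}\label{sec:main}

\begin{thm}\label{main}
Let $\DQ$ be two-sided. There are a $2\times2$ matrix $Y$, a non-zero row $K$ and a non-zero column $K'$ over $\HQ$, and a unital homomorphism $\phi:\HQ\to\C$, such that
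$$KY=0,\qquad YK'=0,\qquad\det\phi(Y)\ne0.$$
Consequently, $\HQ$ has no universal skew field of fractions, and it is not a Sylvester domain.
\end{thm}

The proof has three steps. We choose some functions of one variable, use them to define $\phi$, and then build $Y$. Put $p(\zeta):=(1-\zeta)^{1/4}$ and $q(\zeta):=1+\zeta$, and note that $1/p\in H^2$. Given $\lambda_n\in\D$, write
$$v_n:=\frac{\sqrt{1-|\lambda_n|^2}}{1-\overline{\lambda_n}\zeta},\qquad k_n:=\frac{\sqrt{1-|\lambda_n|^2}}{1-\lambda_n\zeta},\qquad\kappa_n:=\frac{1-|\lambda_n|^2}{1-\lambda_n\zeta}.$$
Then $\|v_n\|_2=\|k_n\|_2=1$ and $\|\kappa_n\|_\infty\le2$. Moreover, $[g,k_n]=\langle g,v_n\rangle$ for $g\in H^2$.

\begin{lemma}\label{functions}
For $n\ge1$ there are points $\lambda_n\in\D$, polynomials $\theta_n$, and zero-free analytic functions $w_n$ on $\overline\D$ with
\begin{equation}\label{wsquare}
w_n^2=\frac{\beta_n}{1-\beta_n\zeta}-\frac{\alpha_n}{1-\alpha_n\zeta},\qquad0<\alpha_n<\beta_n<1,
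\end{equation}
which have the following properties:
\begin{enumerate}
\item $\|pw_n\|_2\le2^{-n}$ and $\|qv_n\|_2\,\|w_n/p\|_2\le2^{-n}$.
\item $\|w_mw_n\|_1\le4^{-n}$ and $|\langle v_m,v_n\rangle|\le4^{-n}$ for $m<n$.
\item $\|\theta_n\|_\infty\le2$, $\ \sup_k(k+1)|\hat\theta_n(k)|\to0$, and $[w_n^2,\theta_n]\to-1/16$.
\item $\lambda_n\to-1$, and both $\theta_n$ and $\kappa_n$ tend to $0$ at every point of $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an integer $N\ge2$, let $\alpha=1-2^{-N}$ and $\beta=1-4^{-N}$. The right side of \eqref{wsquare} equals $(\beta-\alpha)/((1-\alpha\zeta)(1-\beta\zeta))$, so it has a zero-free square root $w$. On $\T\setminus\{1\}$ we have $|w|^2\le4/|1-\zeta|$, and $w\to0$ as $N\to\infty$. By dominated convergence, $\|pw\|_2\to0$ and $\|w\|_1\to0$. So the conditions in (1) and (2) that involve only the $w_n$ hold along a rapidly increasing sequence $N=N_n$.

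For $0<s\le1$ we have $(1-\zeta)^s=1-\sum_{k\ge1}\gamma_k\zeta^k$, where $0\le\gamma_k\le s/k$ and $\sum\gamma_k=1$. Let $\theta_n$ be a Taylor polynomial of
$$(1-\zeta)^{1/N}-(1-\zeta)^{2/N},\qquad N=N_n,$$
which is within $1/N$ of this function on $\overline\D$. Then $\|\theta_n\|_\infty\le2$, $(k+1)|\hat\theta_n(k)|\le4/N$, and $\theta_n\to0$ at every point of $\T$, including $1$. Also
$$[w_n^2,\theta_n]=\beta_n\theta_n(\beta_n)-\alpha_n\theta_n(\alpha_n)\longrightarrow\tfrac3{16}-\tfrac14=-\tfrac1{16}.$$

Finally, let $\lambda_n\to-1$ tangentially, so that $(1-|\lambda_n|)/|1+\lambda_n|\to0$. Then $\kappa_n\to0$ at every point of $\T$, $v_n\to0$ weakly, and $\|qv_n\|_2^2=2+2\,\mathrm{Re}\,\lambda_n\to0$. Passing to a subsequence of the $\lambda_n$ gives the remaining conditions.
\end{proof}

Since $\sum_{m\ne n}4^{-\max(m,n)}=2/9$, the Gram matrix of $(v_n)$ satisfies
\begin{equation}\label{gram}
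\tfrac79I\le(\langle v_m,v_n\rangle)\le\tfrac{11}9I.
\end{equation}
By Hilbert's inequality and (3), the Hankel matrices of the $\theta_n$ satisfy
\begin{equation}\label{hankel}
\big\|(\hat\theta_n(k+l))_{k,l\ge0}\big\|\longrightarrow0.
\end{equation}

\subsection{The character}
For $f\in\HQ$ put $\ell_{0,n}(f):=f(\lambda_ne)$, and for $m\ge1$ put
$$\ell_{m,n}(f):=[f;\ k_n,\ 1,\theta_n,1,\ \kappa_n,\ 1,\theta_n,1,\ \kappa_n,\ \dots,\ \kappa_n,\ 1,\theta_n,1,\ k_n],$$
where the block $1,\theta_n,1$ occurs $m$ times. This functional sees only the words of degree $4m$ in $y$. By Lemma \ref{basic}(1), its norm is at most $4^m$. Fix a free ultrafilter $\omega$, and define
$$\ell_m(f):=\lim_{n\to\omega}\ell_{m,n}(f),\qquad\phi(f):=\sum_{m\ge0}8^{-m}\ell_m(f).$$

\begin{prop}\label{character}
We have $\ell_m(fh)=\sum_{i=0}^m\ell_i(f)\ell_{m-i}(h)$. Hence $\phi$ is a unital homomorphism.
\end{prop}
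\begin{proof}
The case $m=0$ is clear. For $m\geq1$, apply \eqref{product} to $\ell_{m,n}(fh)$ and sort the terms according to the entry $g_j$ that is split.

Suppose that $g_j$ is $k_n$ or $\kappa_n$. The identities
$$\hat k_n(k+l)=\lambda_n^k\,\hat k_n(l)=\hat k_n(k)\,\lambda_n^l,\qquad\hat\kappa_n(k+l)=\hat k_n(k)\hat k_n(l)$$
show that these $m+1$ entries contribute exactly $\sum_{i=0}^m\ell_{i,n}(f)\ell_{m-i,n}(h)$.

Suppose that $g_j=\theta_n$. By Lemma \ref{basic}(1) and duality, the sequences $([f;k_n,\dots,1,\zeta^k])_k$ and $([h;\zeta^l,1,\dots,k_n])_l$ are bounded in $\ell^2$, uniformly in $n$. Their contribution tends to $0$ by \eqref{hankel}.

Suppose that $g_j=1$. The contribution is $[f;k_n,\dots,1]\,[h;1,\dots,k_n]$, and the second factor is bounded. The first factor is either $[f;k_n,1]$, or its next to last entry is $\theta_n$ or $\kappa_n$. In both cases it tends to $0$, by Lemmas \ref{basic}(2) and \ref{functions}(4).

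Taking the limit along $\omega$ proves the formula. Multiplicativity of $\phi$ follows by forming a Cauchy product, and clearly $\phi(1)=1$.
\end{proof}

\subsection{The matrix}
We have $\|a(Z)\|<1$ on $\DQ$, so $p(a)$ and $q(a)$ are invertible in $\OQ$. By Lemma \ref{energy},
\begin{equation}\label{onesided}
\|b\,g(a)\|\le\|g\|_2,\qquad\|g(a)\,c\|\le\|g\|_2\qquad(g\in H^2).
\end{equation}
Define
$$G:=\sum_nv_n(a)\,cb\,w_n(a),\qquad G':=\sum_nw_n(a)\,cb\,v_n(a).$$

\begin{lemma}\label{bounded}
These series converge in $\OQ$, and the five functions
$$q(a)Gp(a)^{-1},\qquad p(a)^{-1}G'q(a),\qquad Gp(a),\qquad p(a)G',\qquad GG'$$
belong to $\HQ$. Moreover, $\ell_1(GG')=-\tau^2/16$.
\end{lemma}
\begin{proof}
By \eqref{onesided} and Lemma \ref{functions}(1), the series for the first four functions converge absolutely in $\HQ$. This also gives the convergence of $G$ and $G'$ in $\OQ$. Next,
\begin{equation}\label{double}
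GG'=\sum_{m,n}\big(v_m(a)c\big)\,\big(b\,(w_mw_n)(a)\,c\big)\,\big(b\,v_n(a)\big).
\end{equation}
The row $(v_m(a)c)_m$ and the column $(b\,v_n(a))_n$ are bounded, by \eqref{gram} and Lemma \ref{energy}. Consider the matrix in the middle. Writing $w_mw_n$ as a square and using \eqref{onesided}, we see that its $(m,n)$ entry has norm at most $\|w_mw_n\|_1$. So its off-diagonal part has norm at most $2/9$. By \eqref{wsquare}, its diagonal entries have norm at most $4$, provided that
$$\|b(1-\alpha a)^{-1}c\|\le2\qquad(0<\alpha<1).$$
To prove this, work at a fixed point of $\DQ$ and put $L:=I-\alpha a$. Then $L+L^*\ge I-\alpha^2a^*a\ge b^*b$, and likewise $L+L^*\ge cc^*$. If $\eta=L^{-1}c\xi$ and $s=2\,\mathrm{Re}\langle L\eta,\eta\rangle$, then
$$\|b\eta\|^2\le s=2\,\mathrm{Re}\langle\xi,c^*\eta\rangle\le2\|\xi\|\sqrt s.$$
Thus $\|b\eta\|\le2\|\xi\|$, as required.

It follows that the square partial sums of \eqref{double} are uniformly bounded, and $GG'\in\HQ$. Their coefficients converge boundedly, so we may apply $\ell_{1,j}$ term by term:
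$$\ell_{1,j}(GG')=\tau^2\sum_{m,n}\langle v_m,v_j\rangle\,[w_mw_n,\theta_j]\,\langle v_n,v_j\rangle.$$
Here $|[w_mw_n,\theta_j]|\le4$ for all $m,n,j$, and $\sum_{n\ne j}|\langle v_n,v_j\rangle|\le j4^{-j}$. The right side is therefore $\tau^2[w_j^2,\theta_j]+o(1)$, which tends to $-\tau^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
$$Y:=\begin{pmatrix}G\\p(a)\end{pmatrix}\begin{pmatrix}G'&p(a)\end{pmatrix}=\begin{pmatrix}GG'&Gp(a)\\p(a)G'&p(a)^2\end{pmatrix},$$
$$K:=\begin{pmatrix}q(a)&-q(a)Gp(a)^{-1}\end{pmatrix},\qquad K':=\begin{pmatrix}q(a)\\-p(a)^{-1}G'q(a)\end{pmatrix}.$$
All entries of $Y$, $K$ and $K'$ are bounded by Lemma \ref{bounded}, and $KY=0$, $YK'=0$. On the slice, $GG'$, $Gp(a)$, $p(a)G'$ and $p(a)^2$ are homogeneous in $y$, of degrees $4$, $2$, $2$ and $0$. Hence
$$\phi(Y)=\begin{pmatrix}8^{-1}\ell_1(GG')&0\\0&p(-1)^2\end{pmatrix}=\begin{pmatrix}-\tau^2/128&0\\0&\sqrt2\end{pmatrix},$$
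which is invertible. If $\HQ$ had a universal skew field of fractions, then $Y$ would be invertible over it by \eqref{universal}. This is impossible, since $KY=0$ and $K\ne0$. Every Sylvester domain has a universal skew field of fractions \cite{DS}, so the last assertion follows.
\end{proof}

\begin{cor}\label{homological}
Let $\DQ$ be two-sided. The right module $\cK:=\{f\in\HQ^2\mid Kf=0\}$ is neither flat nor finitely generated. The algebra $\HQ$ has weak global dimension at least three, and it is neither right nor left coherent.
\end{cor}
\begin{proof}
A bounded column $f=(f_1,f_2)^{\mathrm t}$ lies in $\cK$ if and only if $f_1=Gp(a)^{-1}f_2$. In particular $\ell_0(f_1)=0$, since $G$ vanishes on the disk $\D e$.

Suppose that $\cK$ is flat. The columns of $Y$ lie in $\cK$ and satisfy the relation $YK'=0$. By the equational criterion for flatness \cite[Theorem 4.24]{Lam}, $Y=\sum_if^{(i)}h^{(i)}$ is a finite sum, with $f^{(i)}\in\cK$ and bounded rows $h^{(i)}$ such that $h^{(i)}K'=0$. Then $h_1^{(i)}=h_2^{(i)}p(a)^{-1}G'$, so that $\ell_0(h^{(i)}_1)=0$ as well. Proposition \ref{character} gives
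$$\ell_1(GG')=\sum_i\ell_1\big(f_1^{(i)}h_1^{(i)}\big)=0,$$
contradicting Lemma \ref{bounded}. As $\cK$ is a second syzygy of the cokernel of $K$, that cokernel has flat dimension at least three.

For $f\in\cK$, put $u_f(\zeta):=f_2(\zeta e)/p(\zeta)\in H^2$. The part of $f_1$ of degree two in $y$ is $\tau\sum_nv_n(x)y^2(w_nu_f)(x)$. So for polynomials $g_0,g$,
$$[f_1;g_0,1,g]=\tau\sum_n[v_n,g_0]\,[w_nu_f,g].$$
The numbers $[w_nu_f,g]$ are summable in $n$, because $w_nu_f=(pw_n)(u_f/p)$. Lemma \ref{basic}(1) and the lower bound in \eqref{gram} now show that $\sup_n\|w_nu_f\|_2\le2\|f_1\|/|\tau|$.

Suppose that finitely many elements $f^{(i)}$ generate $\cK$, and let $\mu:=\sum_i|u_{f^{(i)}}|$ on $\T$. Then $\sup_n\|w_n\mu\|_2<\infty$, and for each $f\in\cK$ the function $|u_f|$ is at most a constant multiple of $\mu$. On the other hand, $\|w_n\|_2\to\infty$, by \eqref{hankel} and because $[w_n^2,\theta_n]\to-1/16$. Therefore every set $\{\mu<1/j\}$ has positive measure. The function $W:=\sum_n|w_n|^2$ is finite almost everywhere, since $\int W|p|^2<\infty$. Choose sets $E_j\subset\{\mu<1/j\}$ of positive measure with $\int_{E_j}W\le2^{-j}$. Let $u\in H^\infty$ be the outer function with modulus $1$ on $\bigcup E_j$ and modulus $|p|$ elsewhere. Then $\sum_n\|w_nu\|_2^2<\infty$, so that
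$$Gu(a)=\sum_n\big(v_n(a)c\big)\big(b\,(w_nu)(a)\big)$$
is a bounded row times a bounded column. Thus $f:=(Gu(a),\,p(a)u(a))^{\mathrm t}$ lies in $\cK$. But $u_f=u$, and $|u|>j\mu$ on $E_j$, a contradiction.

Hence $\HQ$ is not right coherent. The same argument, with $K'$ and $G'$ in place of $K$ and $G$, shows that it is not left coherent.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem \ref{main} does not apply to every ball. By Proposition \ref{ellipsoid}, the balls that it misses have an ellipsoid as their first level. They include the row and column balls, about which we make no claim beyond Section \ref{sec:feedback}.

\begin{quest}
Can a ball that is not two-sided still satisfy the conclusion of Theorem \ref{main}, because of its behaviour at higher levels?
\end{quest}

Our counterexamples are not idempotent. For a bounded idempotent, Corollary \ref{growth} gives a factorization with logarithmic growth, and we do not know whether that growth can be removed.

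\begin{quest}
Is every finitely generated projective module over the algebra of bounded NC functions on the polydisk free?
\end{quest}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AM} J. Agler and J.E. McCarthy, \emph{Global holomorphic functions in several noncommuting variables}, Canad. J. Math. 67 (2015), 241--285.

\bibitem{AMS} M.L. Augat, R.T.W. Martin and E. Shamovich, \emph{Rings of non-commutative functions and their fields of fractions}, arXiv:2509.21270.

\bibitem{BMV} J.A. Ball, G. Marx and V. Vinnikov, \emph{Interpolation and transfer-function realization for the noncommutative Schur--Agler class}, Oper. Theory Adv. Appl. 262 (2018), 23--116.

\bibitem{Cohn} P.M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{DS} W. Dicks and E.D. Sontag, \emph{Sylvester domains}, J. Pure Appl. Algebra 13 (1978), 243--275.

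\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem{Hoffman} K. Hoffman, \emph{Bounded analytic functions and Gleason parts}, Ann. of Math. 86 (1967), 74--111.

\bibitem{KV} D.S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, \emph{Foundations of Free Noncommutative Function Theory}, American Mathematical Society, 2014.

\bibitem{KVV} I. Klep, V. Vinnikov and J. Vol\v{c}i\v{c}, \emph{Local theory of free noncommutative functions: germs, meromorphic functions and Hermite interpolation}, Trans. Amer. Math. Soc. 373 (2020), 5587--5625.

\bibitem{KS} P. Kumar and J. Sampat, \emph{Jordan jet theory: a spectral language for analytic zero-sets and factorization}, arXiv:2612.07345.

\bibitem{Lam} T.Y. Lam, \emph{Lectures on Modules and Rings}, Springer, 1999.

\bibitem{Landau} E. Landau, \emph{Absch\"atzung der Koeffizientensumme einer Potenzreihe}, Arch. Math. Phys. 21 (1913).

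\bibitem{MR} W.S. McVoy and L.A. Rubel, \emph{Coherence of some rings of functions}, J. Funct. Anal. 21 (1976), 76--87.

\bibitem{Quadrat} A. Quadrat, \emph{The fractional representation approach to synthesis problems: an algebraic analysis viewpoint. Part I}, SIAM J. Control Optim. 42 (2003), 266--299.

\bibitem{SS} J. Sampat and O.M. Shalit, \emph{On the classification of function algebras on subvarieties of noncommutative operator balls}, J. Funct. Anal. 288 (2025).

\bibitem{SS2} J. Sampat and O.M. Shalit, \emph{Weak-$*$ and completely isometric structure of noncommutative function algebras}, J. Math. Anal. Appl. (2025).

\end{thebibliography}

\end{document}
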